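\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{defi}{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Real multiplication on projective manifolds with a unique holomorphic two-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Zarhin, the Hodge endomorphisms of the transcendental lattice of a projective manifold with $h^{2,0}=1$ form a totally real or a CM field. We prove that every such field occurs, already for simply connected threefolds. More precisely, we realize every irreducible rational Hodge structure of K3 type that has dimension at most five over a totally real field of endomorphisms, whatever the degree of that field.
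\end{abstract}
\maketitle

\section{Introduction}

Hodge structures of K3 type are easy to write down, but it is not known which of them are the transcendental part $T(X)$ of the second cohomology of a projective manifold $X$ with $h^{2,0}(X)=1$. The Kuga--Satake construction \cite{KS} embeds each of them in the cohomology of an abelian variety, but that variety carries many other two-forms.

A first invariant of $T(X)$ is its algebra of Hodge endomorphisms. Zarhin shows in \cite{Za} that it is a totally real or a CM field, and this raises the question of which fields occur. For K3 surfaces the question has been studied in depth. Van Geemen \cite{vG} proves that a totally real field $F$ can occur only if $\dim_FT(X)\geq 3$, and constructs families with real multiplication. Taelman \cite{Ta} realizes all CM fields of degree at most $20$. Bayer-Fluckiger, van Geemen and Sch\"utt \cite{BGS} realize all totally real fields of degree at most $7$, and also treat the known hyperk\"ahler manifolds. In all these cases the second Betti number excludes totally real fields of degree larger than $7$. Other surfaces with $p_g=1$ give nothing more (see \cite{Mo2} and Remark \ref{surfaces}), and we know of no earlier example with real multiplication beyond this bound.

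Here we answer the question for projective manifolds with $h^{2,0}=1$: Zarhin's restriction is the only one (Corollary \ref{fields}). This follows from a realization theorem. If $T$ is an irreducible rational Hodge structure of K3 type, $F\subset\End(T)$ is a totally real field and $\dim_FT\leq5$, then $T\cong T(X)$ for a simply connected projective threefold $X$ (Theorem \ref{main}).

The idea is to spread a Kuga--Satake variety over a compact locally symmetric variety. One real place of $F$ carries the period of $T$, and the complex structure varies at all the others. The monodromy then removes every two-form except the one we want. Abelian schemes whose constant cohomology has a non-trivial Hodge structure go back to Faltings's non-rigid family \cite{Fa}, and were classified by Saito \cite{Sa} using the theory of Kuga and Satake \cite{Sat}. Ours are of this kind. What we add is a choice of the data for which the second cohomology of the total space is a prescribed $T$ plus divisor classes.

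Section \ref{prel} collects what we need about Hodge structures, Clifford algebras and arithmetic groups. In Section \ref{constr} we build the abelian schemes, and in Section \ref{cohom} we compute their second cohomology and prove the realization theorem. Section \ref{appl} contains the applications to endomorphism fields and to complete families. We do not solve the realization problem for $\dim_FT\geq6$. In fact Proposition \ref{sharp} shows that, for real multiplication, five is the exact limit of our method.

\section{Preliminary notions}\label{prel}

Throughout, $F$ is a totally real field of degree $d$, with embeddings $\tau_1,\dots,\tau_d$ into $\IR$. For a vector space, an algebra or a form $N$ over $F$ we put $N_i=N\otimes_{F,\tau_i}\IR$, so that $N\otimes_{\IQ}\IR=\bigoplus_iN_i$.

\subsection{Hodge structures of K3 type}

A \emph{Hodge structure of K3 type} is an effective polarizable rational Hodge structure of weight two with $h^{2,0}=1$. It is the direct sum of an irreducible one, its \emph{transcendental part}, and of copies of $\IQ(-1)$. If $X$ is a projective manifold with $h^{2,0}(X)=1$, we write $T(X)$ for the transcendental part of $H^2(X,\IQ)$. We take polarizations to be positive on the real part of $T^{2,0}\oplus T^{0,2}$ and negative on the real part of $T^{1,1}$. For a Hodge structure, $\End$ means Hodge endomorphisms.

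\begin{teo}[{\cite{Za}; see \cite[Ch.~3, \S3]{Hu}}]\label{zarhin}
Let $T$ be an irreducible Hodge structure of K3 type with polarization $\psi$.
\begin{enumerate}
\item $\End(T)$ is a totally real or a CM field, and the adjoint with respect to $\psi$ is complex conjugation.
\item If $\End(T)=F$ is totally real and $\psi=\Tr_{F/\IQ}\circ\, q$ with $q$ bilinear over $F$, then the Hodge group of $T$ is $\Res_{F/\IQ}\SO(T,q)$.
\end{enumerate}
\end{teo}

\begin{defi}
A quadratic space $(T,q)$ of dimension $m$ over $F$ is admissible if $T_1$ has signature $(2,m-2)$ and $T_2,\dots,T_d$ are negative definite. Its period domain $D_T$ is a connected component of
$$\{[\omega]\in\IP(T_1\otimes\IC)\mid q(\omega,\omega)=0,\ q(\omega,\bar\omega)>0\}.$$
\end{defi}

A point $x=[\omega]\in D_T$ defines a Hodge structure $T_x$ of K3 type on $T$. It is polarized by $\Tr_{F/\IQ}\circ\, q$, it has $T_x^{2,0}=\IC\omega$, and $F\subset\End(T_x)$. Conversely, let $T$ be an irreducible Hodge structure of K3 type and let $F\subset\End(T)$ be totally real. By Theorem \ref{zarhin} the elements of $F$ are self-adjoint, so $\psi=\Tr_{F/\IQ}\circ\, q$ for a symmetric $F$-bilinear form $q$. Let $\tau_1$ be the embedding through which $F$ acts on $T^{2,0}$. Then $(T,q)$ is admissible and the Hodge structure is of the form $T_x$.

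The next statement is due to van Geemen \cite{vG}; we recall the argument.

\begin{lem}\label{general}
If $(T,q)$ is admissible, $m\geq3$ and $x\in D_T$ is very general, then $T_x$ is irreducible and $\End(T_x)=F$.
\end{lem}
\begin{proof}
A non-zero vector of $T$ has non-zero image in $T_1$, so it is not orthogonal to a very general $\omega$. Hence $T_x$ has no non-zero Hodge classes and is irreducible. Let $f\in\End(T_x)$. It is $F$-linear, because $\End(T_x)$ is a field. As $x$ is very general, every point of $D_T$ is an eigenline of $f$. The domain $D_T$ is connected and spans $T_1\otimes\IC$, so $f$ is a scalar on $T_1$. Therefore $f\in F$.
\end{proof}

\subsection{Clifford algebras}\label{cliff}

Let $(V,q)$ be admissible of dimension five. We consider its Clifford algebra, with relations $v^2=q(v,v)$, and the anti-involution $*$ that is the identity on $V$. The even part $C$ is a central simple algebra of degree four over $F$, and its reduced trace satisfies $\Trd(c^*)=\Trd(c)$.

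An orthogonal basis $e_1,\dots,e_5$ of $V$ gives a basis of $C$ formed by the monomials $e_P$, where $P\subset\{1,\dots,5\}$ has even cardinality. We have $\Trd(1)=4$ and $\Trd(e_P)=0$ for $P\neq\emptyset$. Moreover $e_P^*=-e_P$ if $|P|=2$, and $e_P^*=e_P$ otherwise. The element $z=e_1\cdots e_5$, which we fix from now on, is central and invertible in the Clifford algebra, and
\begin{equation}\label{sym}
S:=\{c\in C\mid c^*=c\}=F\oplus zV .
\end{equation}
Since $\dim_FS=6$, the involution $*$ is of symplectic type. For $i\geq2$ the space $V_i$ is definite, so $C_i\cong M_2(\IH)$ and $*$ corresponds to the conjugate transpose.

A point $x\in D_V$ can be written as $[\omega]$ with $\omega=f_1+\sqrt{-1}f_2$ and $f_1,f_2\in V_1$ orthonormal. Following \cite{KS} we put $J_x=f_2f_1\in C_1$. This element depends only on $x$, and a direct computation gives
\begin{equation}\label{J}
J_x^2=-1,\qquad J_x^*=-J_x,\qquad \omega J_x=\sqrt{-1}\,\omega,\qquad \bar\omega\omega=2-2\sqrt{-1}\,J_x .
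\end{equation}
The group $\Spin(V_1)=\{s\in C_1\mid s^*s=1,\ sV_1s^{-1}=V_1\}$ acts transitively on $D_V$, and $J_{sx}=sJ_xs^{-1}$.

\subsection{Arithmetic groups}\label{arith}

Suppose that $d\geq2$. Let $G$ be a connected absolutely almost simple group over $F$, and let $G_i$ be its group of real points at $\tau_i$. We assume that all the $G_i$ are connected, that $G_1$ is compact, and that $G_2,\dots,G_d$ have real rank at least three. Put $G_\infty=\prod_iG_i$, with Lie algebra $\mathfrak g$, maximal compact subgroup $K$ and symmetric space $\cX=G_\infty/K$.

\begin{teo}\label{groups}
Let $\Gamma\subset G(F)$ be an arithmetic subgroup.
\begin{enumerate}
\item \cite[Ch.~4]{PR} $\Gamma$ is cocompact in $G_\infty$ and Zariski dense in $\Res_{F/\IQ}G$.
\item \cite[Ch.~IV, VIII]{Ma} Every non-central normal subgroup of $\Gamma$ has finite index.
\end{enumerate}
\end{teo}

\begin{teo}[{\cite[Ch.~I, V, VII]{BW}}]\label{BW}
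Let $\Gamma\subset G(F)$ be a torsion-free arithmetic subgroup and let $W$ be an irreducible finite-dimensional complex representation of $G_\infty$.
\begin{enumerate}
\item $H^k(\Gamma,W)=\bigoplus_\pi H^k(\mathfrak g,K;\pi\otimes W)$, where $\pi$ runs, with multiplicities, over the irreducible summands of $L^2(\Gamma\backslash G_\infty)$.
\item Consider a connected non-compact simple Lie group with finite centre and a non-trivial irreducible unitary representation of it. The relative Lie algebra cohomology of its tensor product with any finite-dimensional representation vanishes in degrees smaller than the real rank.
\item $H^k(\mathfrak g,K;W)=0$ if $W$ is non-trivial, while $H^k(\mathfrak g,K;\IC)$ is the space of invariant $k$-forms on $\cX$.
\end{enumerate}
\end{teo}

\begin{cor}\label{vanish}
Let $k\leq2$. Then $H^k(\Gamma,W)=0$ if $W$ is non-trivial, and $H^k(\Gamma,\IC)$ is the space of invariant $k$-forms on $\cX$.
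\end{cor}
\begin{proof}
Write a summand $\pi$ of $L^2(\Gamma\backslash G_\infty)$ as $\bigotimes_i\pi_i$. If some $\pi_i$ with $i\geq2$ is non-trivial, then $\pi$ does not contribute in degree $k\leq2$, by (2) and the K\"unneth formula. Otherwise $\pi$ consists of functions on $G_1$ that are invariant under the image of $\Gamma$. The closure of this image is compact, hence algebraic, and so it equals $G_1$ by Theorem \ref{groups}. Thus $\pi$ is the space of constants, and (3) applies.
\end{proof}

\section{A non-rigid abelian scheme}\label{constr}

In this section $d\geq2$ and $(V,q)$ is admissible of dimension five. We keep the notation of \S\ref{cliff}.

\subsection{The symplectic space and its group}

Consider the left $C$-module $H=C^3$. Given $a\in C$ with $a^*=-a$, set
$$E_F(\xi,\eta)=\sum_{k=1}^3\Trd(\xi_k\,a\,\eta_k^*),\qquad E=\Tr_{F/\IQ}\circ\, E_F .$$
These forms are alternating, and
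\begin{equation}\label{adj}
E_F(c\xi,\eta)=E_F(\xi,c^*\eta)\qquad\text{for all }c\in C.
\end{equation}
We write $E_i$ for the form induced by $E_F$ on $H_i$. Thus $(H_\IR,E)$ is the orthogonal sum of the spaces $(H_i,E_i)$.

\begin{lem}\label{positive}
One can choose $a$ so that $E_1(\xi,J_x\eta)$ is a positive definite symmetric form on $H_1$ for all $x\in D_V$. In this case $E$ is non-degenerate.
\end{lem}
\begin{proof}
The form is symmetric by \eqref{J} and \eqref{adj}. By \eqref{adj} the group $\Spin(V_1)$ preserves $E_1$, so it is enough to treat one point $x$. Put $J=J_x$. Positivity is an open condition on the image of $a$ in $C_1$, and the skew elements of $C$ are dense in those of $C_1$. So it is enough to check it with $J$ in place of $a$. Then
$$E_1(\xi,J\xi)=\sum_k\Trd(\xi_k\xi_k^\dagger),\qquad\text{where }c^\dagger=Jc^*J^{-1}.$$
Complete $f_1,f_2$ to an orthogonal basis of $V_1$ with $f_3^2=f_4^2=f_5^2=-1$. For $P$ of even cardinality we have $f_Pf_P^*=(-1)^{|P\cap\{1,2\}|}$, and conjugation by $J$ multiplies $f_P$ by the same sign. Hence $f_Pf_P^\dagger=1$. Since $\Trd(f_Pf_{P'}^\dagger)=0$ for $P\neq P'$, the form is positive definite. In particular $E_1$ is non-degenerate, and therefore so are $E_F$ and $E$.
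\end{proof}

We fix such an element $a$. Let $G$ be the identity component of the algebraic group, defined over $F$, of the $C$-linear automorphisms of $H$ that preserve $E_F$.

\begin{lem}\label{group}
The group $G$ is a form of $\SO_{12}$, with $G_1=\SO(12)$ and $G_i=\SO^*(12)$ for $i\geq2$. In particular it satisfies the assumptions of \S\ref{arith}. Moreover
\begin{equation}\label{dec}
H\otimes_\IQ\IC=\bigoplus_{i=1}^dU_i\otimes W_i,
\end{equation}
where $U_i$ is the simple module of $C_i\otimes\IC$ and $W_i$ is the standard representation of $G_i$, of dimension $12$.
\end{lem}
\begin{proof}
Over an algebraic closure of $F$, the algebra $C$ is the algebra of linear maps of a space $U$ of dimension four, and $*$ is the adjoint for a symplectic form $\epsilon$ on $U$. Then $H=U\otimes W$ with $\dim W=12$, and \eqref{adj} means that $E_F=\epsilon\otimes b$ for a bilinear form $b$ on $W$. As $E_F$ is alternating and non-degenerate, $b$ is symmetric and non-degenerate. So $G$ becomes $\SO(W,b)$, and \eqref{dec} follows.

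The group $G_1$ commutes with $J_x$. Hence it preserves the definite form of Lemma \ref{positive}, and it is compact. For $i\geq2$ we have $C_i\cong M_2(\IH)$. By Morita equivalence $G_i$ is then the group of a non-degenerate skew-Hermitian form on $\IH^6$. This is $\SO^*(12)$, which is connected of real rank three.
\end{proof}

\subsection{The abelian scheme}\label{kuga}

For $i\geq2$ let $\cX_i$ be the set of complex structures $j$ on $H_i$ that commute with $C_i$ and for which $E_i(\xi,j\eta)$ is symmetric and positive definite. The compact group $\{c\in C_i\mid c^*c=1\}$ spans $C_i$ and acts on the Siegel space of $(H_i,E_i)$, and $\cX_i$ is its fixed locus. So $\cX_i$ is a non-empty, connected, totally geodesic complex submanifold. It is the symmetric space of the centralizer $G_i$, an irreducible Hermitian symmetric domain. We identify $\cX$ with $\cX_2\times\dots\times\cX_d$.

A point $(x,j)\in D_V\times\cX$ gives the complex structure
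$$I_{x,j}=J_x\oplus j_2\oplus\dots\oplus j_d\qquad\text{on}\qquad H_\IR=H_1\oplus H_2\oplus\dots\oplus H_d,$$
and $E$ is a Riemann form for it. The resulting map from $D_V\times\cX$ to the Siegel space of $(H_\IR,E)$ is holomorphic. This is clear in $j$. For $x=[\omega]$, the relations \eqref{J} show that the $(-\sqrt{-1})$-eigenspace of $J_x$ in $H_1\otimes\IC$ is the kernel of left multiplication by $z\omega$, and this kernel depends holomorphically on $x$.

Choose a $\IZ$-lattice $\mathcal O\subset C$ such that $E$ is integral on $L=\mathcal O^3$, and let $\Gamma_0\subset G(F)$ be the stabilizer of $L$. The tori $(H_\IR/L,I_{x,j})$ form a holomorphic family of polarized abelian varieties. The group $\Gamma_0$ acts on this family. It acts trivially on the factor $D_V$, because it commutes with every $J_x$.

\begin{defi}
Let $\Gamma\subset\Gamma_0$ be torsion-free of finite index and let $x\in D_V$. We put
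$$B=\Gamma\backslash\cX,\qquad Y_x=(L\rtimes\Gamma)\backslash(H_\IR\times\cX),$$
where $H_\IR\times\cX$ is the universal cover of the family over $\{x\}\times\cX$.
\end{defi}

By Theorem \ref{groups} the manifold $B$ is compact, and it is projective since its canonical bundle is ample. The map $Y_x\to B$ is a smooth family of polarized abelian varieties with a zero section. The pull-back of the Poincar\'e bundle by the graph of the polarization is relatively ample, so $Y_x$ is a projective manifold (compare \cite[Ch.~IV]{Sat}).

\section{The realization theorem}\label{cohom}

\subsection{The second cohomology group}

Let $A$ be a fibre of $Y_x\to B$, with complex structure $I=I_{x,j}$. Then $H^2(A,\IQ)$ is the space of alternating forms on $H$, and the monodromy acts on it through $\Gamma$.

\begin{lem}\label{invariants}
The map $c\mapsto\beta_c$, where $\beta_c(\xi,\eta)=E(c\xi,\eta)$, is a bijection from $S$ to $H^2(A,\IQ)^\Gamma$. It induces an isomorphism of Hodge structures
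$$\IQ(-1)^{d}\oplus V_x\cong H^2(A,\IQ)^\Gamma .$$
\end{lem}
\begin{proof}
Since $\Gamma$ is Zariski dense in $\Res_{F/\IQ}G$, the $W_i$ in \eqref{dec} are irreducible and pairwise non-isomorphic representations of $\Gamma$. So the commutant of $\Gamma$ in $H$ has dimension $16d$ over $\IQ$, and it equals $C$. As $E$ is invariant and non-degenerate, the invariant bilinear forms are exactly the $\beta_c$ with $c\in C$. By \eqref{adj}, $\beta_c$ is alternating if and only if $c^*=c$. This proves the first claim.

Now we use the decomposition $S=F\oplus zV$ of \eqref{sym}. Write $x=[\omega]$. By \eqref{J} we have $z\omega I=\sqrt{-1}\,z\omega$, that is
$$\beta_{z\omega}(I\xi,\eta)=\sqrt{-1}\,\beta_{z\omega}(\xi,\eta).$$
Thus $\beta_{z\omega}$ has type $(2,0)$, and its conjugate $\beta_{z\bar\omega}$ has type $(0,2)$. On the other hand, $I$ commutes with $F\otimes\IR$, with $zV_i$ for $i\geq2$, and with $zv$ for every $v\in V_1$ orthogonal to $\omega$. For these elements $c$ we get $\beta_c(I\xi,I\eta)=\beta_c(\xi,\eta)$, so $\beta_c$ has type $(1,1)$. Hence $(f,v)\mapsto\beta_{f+zv}$ respects the Hodge decompositions.
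\end{proof}

\begin{teo}\label{H2}
For every $x\in D_V$ there is an isomorphism of Hodge structures
$$H^2(Y_x,\IQ)\cong V_x\oplus\IQ(-1)^{2d-1}.$$
In particular $h^{2,0}(Y_x)=1$.
\end{teo}
\begin{proof}
We use the Leray spectral sequence of $Y_x\to B$. The base is aspherical with fundamental group $\Gamma$. By \eqref{dec}, $H^1(A,\IC)$ is a sum of non-trivial irreducible representations of $G_\infty$, so $H^1(\Gamma,H^1(A,\IQ))=0$ by Corollary \ref{vanish}. The pull-back from $B$ is injective because there is a section. The restriction to $A$ maps onto the invariant classes by \cite[Th\'eor\`eme 4.1.1]{De2}. We obtain an exact sequence of polarizable Hodge structures
\begin{equation}\label{leray}
0\longrightarrow H^2(B,\IQ)\longrightarrow H^2(Y_x,\IQ)\longrightarrow H^2(A,\IQ)^\Gamma\longrightarrow0,
\end{equation}
which splits by semisimplicity.

By Corollary \ref{vanish}, $H^2(B,\IC)$ is the space of invariant two-forms on $\cX$. A basis is given by the K\"ahler forms of the $d-1$ irreducible factors, and these have type $(1,1)$. Hence $H^2(B,\IQ)\cong\IQ(-1)^{d-1}$, and we conclude by Lemma \ref{invariants}.
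\end{proof}

\subsection{Simply connected threefolds}

\begin{teo}\label{main}
Let $T$ be an irreducible Hodge structure of K3 type, and suppose that $\End(T)$ contains a totally real field $F$ with $\dim_FT\leq5$. Then there is a simply connected smooth projective threefold $X$ with $h^{2,0}(X)=1$ and $T(X)\cong T$.
\end{teo}
\begin{proof}
If $F=\IQ$, choose an even lattice in $T$. It has rank at most five, so it embeds primitively in the K3 lattice. By the surjectivity of the period map, $T\cong T(\Sigma)$ for a projective K3 surface $\Sigma$ (see \cite[\S\S1--2]{Mo1}). We take $X=\Sigma\times\IP^1$.

Suppose now that $d\geq2$. Write $T=T_x$ for an admissible space $(T,q)$ of dimension $m\leq 5$. The space $V=T\oplus\langle-1\rangle^{5-m}$ is admissible, we may regard $x$ as a point of $D_V$, and $V_x=T_x\oplus\IQ(-1)^{(5-m)d}$. By Theorem \ref{H2} we have $T(Y_x)\cong T$ for every choice of $\Gamma$. It remains to kill the fundamental group and to lower the dimension.

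Let $\Gamma_1\subset\Gamma_0$ be the subgroup generated by the elements of finite order. It is normal and contains $-1$. It also contains the non-central involution
$$(\xi_1,\xi_2,\xi_3)\mapsto(-\xi_1,\xi_2,\xi_3),$$
which lies in $G$ because its $(-1)$-eigenspace in $W_i$ has dimension four. By Theorem \ref{groups}, $\Gamma_1$ has finite index in $\Gamma_0$. We take for $\Gamma$ a torsion-free normal subgroup of finite index in $\Gamma_1$. The finite group $\Gamma_1/\Gamma$ acts on $Y_x$, and the quotient is the projective variety
$$Z=(L\rtimes\Gamma_1)\backslash(H_\IR\times\cX).$$

The group $L\rtimes\Gamma_1$ is generated by elements that have a fixed point in $H_\IR\times\cX$. Indeed, an element of finite order of $\Gamma_1$ fixes a point of $\{0\}\times\cX$. Moreover, the translation by $\ell\in L$ is the composition of $\xi\mapsto-\xi$ and $\xi\mapsto\ell-\xi$, and these two maps act trivially on $\cX$ and fix $0$ and $\ell/2$ respectively. By Armstrong's theorem \cite{Ar}, the fundamental group of $Z$ is the quotient of $L\rtimes\Gamma_1$ by the subgroup generated by the elements with fixed points. So $Z$ is simply connected. Let $\widetilde Z\to Z$ be a projective resolution. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Ko}, so $\widetilde Z$ is simply connected too.

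The group $\Gamma_1$ preserves the invariant forms on $\cX$ and all the forms $\beta_c$. Hence the finite group $\Gamma_1/\Gamma$ acts trivially on the outer terms of \eqref{leray}, and therefore on the middle term. It follows that $H^2(Z,\IQ)=H^2(Y_x,\IQ)$, which is pure of weight two. The kernel of $H^2(Z,\IQ)\to H^2(\widetilde Z,\IQ)$ is the part of weight less than two \cite[\S8.2]{De3}, so this map is injective. Thus $H^2(\widetilde Z,\IQ)$ contains $T$. Since there is a dominant rational map from $Y_x$ to $\widetilde Z$, we also have $h^{2,0}(\widetilde Z)\leq h^{2,0}(Y_x)=1$. Therefore $h^{2,0}(\widetilde Z)=1$ and $T(\widetilde Z)\cong T$.

Finally, let $X\subset\widetilde Z$ be a smooth threefold cut out by general very ample divisors. By the Lefschetz hyperplane theorem, $X$ has the same fundamental group and the same second cohomology as $\widetilde Z$.
\end{proof}

\begin{rem}\label{surfaces}
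Threefolds cannot be replaced by surfaces. A minimal surface with $p_g=1$ and irregularity $h^{1,0}$ has $K^2\geq0$, and Noether's formula gives $b_2=22-8h^{1,0}-K^2$. So every projective surface with $p_g=1$ has a transcendental lattice of rank at most $21$.
\end{rem}

\section{Applications}\label{appl}

\subsection{Endomorphism fields}

\begin{cor}\label{fields}
A number field is isomorphic to $\End(T(X))$ for some projective manifold $X$ with $h^{2,0}(X)=1$ if and only if it is totally real or CM. One can take for $X$ a simply connected threefold. For a totally real field $F$ one can moreover prescribe $\dim_FT(X)\in\{3,4,5\}$.
\end{cor}
\begin{proof}
The condition is necessary by Theorem \ref{zarhin}. Given a totally real field $F$, choose $\lambda\in F$ positive at $\tau_1$ and negative at the other places. For $m=3,4,5$ the space $T=\langle\lambda\rangle^2\oplus\langle-1\rangle^{m-2}$ is admissible. By Lemma \ref{general}, a very general $T_x$ is irreducible with endomorphism field $F$, and Theorem \ref{main} applies.

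Let now $F'$ be a CM field with maximal totally real subfield $F$. Take $T=F'$ with $q(u,v)=\lambda\Tr_{F'/F}(u\bar v)$. This space is admissible of dimension two. The isotropic lines of $T_1\otimes\IC$ are eigenlines for $F'$, so $F'\subset\End(T_x)$ for $x\in D_T$. A Hodge class has zero image in $T_1$, hence it is zero, and so $T_x$ is irreducible. The field $\End(T_x)$ has degree at most $\dim_\IQ T=[F':\IQ]$, so it equals $F'$. We conclude again by Theorem \ref{main}.
\end{proof}

\subsection{Complete families}

The construction can be made over a whole period domain. The orthogonal complement of $T$ in $V$ remains algebraic along the family, like the polarizing lattice in a family of lattice polarized K3 surfaces \cite{Do}.

\begin{teo}\label{family}
Let $F\neq\IQ$ and let $(T,q)$ be admissible of dimension $m\in\{3,4,5\}$. Then there are a torsion-free arithmetic subgroup $\Lambda\subset\SO(T,q)$ and a smooth morphism of projective manifolds $p:\mathcal Y\to\Lambda\backslash D_T$ such that
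$$R^2p_*\IQ\cong\mathbb T\oplus\IQ(-1)^{(7-m)d-1},$$
where $\mathbb T$ is the variation of Hodge structure with fibres $T_x$.
\end{teo}
\begin{proof}
Put $V=T\oplus\langle-1\rangle^{5-m}$, so that $\Spin(T)(F)\subset C^\times$. Let $\Lambda$ be a torsion-free arithmetic subgroup of $\Spin(T)(F)$ that preserves $L$ under left multiplication. It maps isomorphically onto an arithmetic subgroup of $\SO(T,q)$. The quotient $\Lambda\backslash D_T$ is compact because $q$ is anisotropic.

An element $s\in\Lambda$ preserves $E$, commutes with $\Gamma$, and satisfies $sI_{x,j}s^{-1}=I_{sx,j}$. Hence the family of abelian varieties over $D_T\times\cX$ descends to a polarized abelian scheme $\mathcal Y$ over $(\Lambda\backslash D_T)\times B$. It is projective, as in \S\ref{kuga}. Let $p$ be the projection to the first factor; its fibres are the manifolds $Y_x$.

The sequences \eqref{leray} fit into an exact sequence of polarizable variations of Hodge structure, which splits. The element $s$ acts trivially on $H^2(B,\IQ)$, and it sends $\beta_c$ to $\beta_{scs^{-1}}$. So on $S=F\oplus zV$ it acts in the standard way on $zT$, and trivially on $F\oplus zT^\perp$. The result follows from Lemma \ref{invariants}.
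\end{proof}

\begin{rem}
Let $Q$ be a quaternion algebra over $F\neq\IQ$ that is split at $\tau_1$ and ramified at the other real places. Its elements of trace zero, with the opposite of the reduced norm, form an admissible space of dimension three. So every Shimura curve over $F$ has a finite cover that is the base of a smooth family of projective manifolds with $h^{2,0}=1$, and that is uniformized by the periods of the two-form. For cubic fields these Hodge structures are related to Mumford's abelian fourfolds, and Galluzzi \cite{Ga} found them in K3 surfaces.
\end{rem}

\subsection{The bound five}

We end by showing that real multiplication with $\dim_FT\geq6$ cannot be obtained from the invariant cohomology of a family of abelian varieties.

\begin{pro}\label{sharp}
Let $Y\to B$ be a smooth morphism of projective manifolds whose fibres are abelian varieties. Suppose that $h^{2,0}(Y)=1$, that the two-form of $Y$ has non-zero restriction to a fibre $A$, and that $F=\End(T(Y))$ is totally real. Then $\dim_FT(Y)\leq5$.
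\end{pro}
\begin{proof}
Let $E$ be the restriction to $A$ of an ample class of $Y$, and let $I$ be the complex structure of $H_1(A,\IR)$. As in Lemma \ref{invariants}, we use $E$ to identify two-forms with $E$-symmetric endomorphisms of $H_1(A)$. By \cite[Th\'eor\`eme 4.1.1]{De2}, the image of $H^2(Y,\IQ)$ is the space $S$ of symmetric endomorphisms that commute with the monodromy. By hypothesis $S$ contains $T=T(Y)$, and $S^{2,0}$ is a line $\IC\omega$. We have $\omega I=\sqrt{-1}\,\omega$, and taking adjoints we get $I\omega=-\sqrt{-1}\,\omega$. Computing $\omega I\omega$ in both ways gives $\omega^2=0$.

Suppose that $\dim_FT\geq6$. The Hodge group of $A$ acts by conjugation and maps onto the Hodge group of $T$. By Theorem \ref{zarhin}, every non-zero isotropic vector of $T_1\otimes\IC$ is then conjugate to $\omega$, and so has square zero. Hence there is an endomorphism $u$ such that $v^2=q(v,v)u$ for all $v\in T_1\otimes\IC$. It follows that orthogonal vectors anticommute and that $u$ commutes with $T_1\otimes\IC$.

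The adjoint of $\omega$ for the Hodge metric is $-\bar\omega$. From $\omega\bar\omega+\bar\omega\omega=2q(\omega,\bar\omega)u$ we see that $u$ is self-adjoint, hence semisimple, and that $2q(\omega,\bar\omega)u\omega=\omega\bar\omega\omega\neq0$. Therefore $u^k\omega\neq0$ for all $k\geq 0$.

Choose orthonormal vectors $v_1,\dots,v_4$ of type $(1,1)$ in $T_1\otimes\IC$, and put $t=\omega v_1v_2v_3$. Being a product of four anticommuting elements of $S\otimes\IC$, it is symmetric and commutes with the monodromy. It also satisfies $tI=\sqrt{-1}\,t$. So $t=c\,\omega$ for some $c\in\IC$. Now $v_4$ commutes with $t$ and anticommutes with $\omega$. This gives $c\,v_4\omega=0$, hence $c\,u\omega=0$, and so $c=0$. But then $u^3\omega=tv_3v_2v_1=0$, a contradiction.
\end{proof}

\end{document}
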